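\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\SEM}{\mathfrak{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\EV}{\mathrm{Evol}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LT}{\mathrm{L}}
\newcommand{\RT}{\mathrm{R}}
\newcommand{\Der}{\delta^r}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Short Proof of the Differentiability\\ of the Evolution Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
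\maketitle

\begin{abstract}
Hanusch proved that the evolution map of a $C^k$-semiregular Lie group ($k\in\NN\sqcup\{\lip,\infty\}$) is always Mackey continuous, and that it is differentiable precisely when the Lie algebra is integral complete ($k=0$) or Mackey complete ($k\neq0$). We give a short proof of both statements in their original generality. Continuity is obtained from a single curve that runs through a sequence of loops at the identity. The derivative is then read off from the evolution equation, written as an integral equation in a chart.
\end{abstract}

\tableofcontents

\section{Introduction}
Beyond Banach spaces, there is no general existence theory for ordinary differential equations. Milnor \cite{MIL} therefore singled out the \emph{regular} Lie groups, in which each smooth curve in the Lie algebra integrates to a curve in the group whose end point depends smoothly on the given curve. Gl\"ockner \cite{HGS} studied the existence requirement on its own, under the name \emph{semiregularity}, and showed that the dependence is smooth as soon as it is of class $C^1$. Hanusch reduced the $C^1$-property to continuity and a completeness condition \cite{RGM}. He then found that directional derivatives can be obtained with no continuity assumption at all \cite{MDM}. The purpose of this note is to give a simpler proof of that result. We refer to \cite{GN} for the general theory, and to \cite{HS} for recent examples in which semiregularity fails although the modeling space is complete.

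Let $G$ be a Lie group in the sense of \cite{HG}, with Lie algebra $\mg$, and let $k\in\NN\sqcup\{\lip,\infty\}$. One calls $G$ $C^k$-semiregular if each $\phi\in C^k([0,1],\mg)$ is the right logarithmic derivative of a $C^1$-curve $\EV(\phi)$ that starts at $e$. The evolution map $\evol_k\colon C^k([0,1],\mg)\to G$ sends $\phi$ to $\EV(\phi)(1)$. The main result of \cite{MDM} (Theorem A there) is the following; we prove its more detailed version as Theorem \ref{thm:diff} in Sect.\ \ref{sec:differential}.

\begin{introthm}[Hanusch]\label{A}
Let $G$ be $C^k$-semiregular. A necessary and sufficient condition for $\evol_k$ to be differentiable is that $\mg$ be
\begin{itemize}
\item integral complete, if $k=0$,
\item Mackey complete, if $k\in\NN_{\geq1}\sqcup\{\lip,\infty\}$.
\end{itemize}
The differential is then given by
\[
\textstyle\dd_\phi\evol_k(\psi)=\dd_e\LT_{\evol_k(\phi)}\big(\int_0^1\Ad_{\EV(\phi)(s)^{-1}}(\psi(s))\,\dd s\big).
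\]
\end{introthm}

\noindent
On the way, we obtain Theorem C of \cite{MDM}, cf.\ Theorem \ref{thm:cont} in Sect.\ \ref{sec:mackey}.

\begin{introthm}[Hanusch]\label{B}
Each $C^k$-semiregular Lie group is Mackey $k$-continuous.
\end{introthm}

\noindent
As in \cite{MDM}, we consider the curves $\nu_h:=\EV(\phi)^{-1}\cdot\EV(\phi+h\psi)$ and proceed in two steps.
\begin{itemize}
\item \emph{The curves $\nu_h$ tend to $e$.} Otherwise, we pick offending curves whose parameters decrease rapidly, traverse each of them forth and back by one fixed reparametrization, and place the resulting loops on the dyadic intervals of $(0,1]$. This path has no limit at $0$, although its logarithmic derivative is of class $C^k$ up to $0$.

The idea of packing a sequence into one curve is taken from \cite{RGM,MDM}; it is of the same kind as the special curve lemma in \cite{KM}, and is also used in \cite{HS}. The simplification is that all pieces are now dilations of the values of \emph{one} continuous linear operator. A single scaling estimate, valid for all $k$, thus replaces the reduction to $\phi=0$ and the separate $C^k$- and Lipschitz computations in Sect.\ 4 and Appendix A.3 of \cite{MDM}.

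\item \emph{The difference quotients converge.} In a chart, the difference quotient is exactly the integral of a continuous function of $\nu_h(s)$ and $s$, so that the first step allows us to pass to the limit. This replaces the polygonal approximation, the auxiliary evolutions and the double limit in Sect.\ 6.4 of \cite{MDM}, together with the comparison estimates behind them (Lemmas 4, 8 and 9 there).

The closest earlier argument is Gl\"ockner's proof of Theorem 1.6 in \cite{HGL}, where the derivative at zero is computed in a chart for $L^p$-semiregular groups, under a continuity assumption on the evolution map. We claim no novelty for this way of computing the derivative.
\end{itemize}
Apart from elementary calculus, the proofs of Theorems \ref{A} and \ref{B} quote only the standard description of Mackey completeness by Riemann integrals. No result of \cite{MDM,RGM,HGL} is used. The material is arranged in four sections:
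\begin{itemize}
\item Sect.\ \ref{sec:prelim} contains the definitions and the one lemma that we need.
\item In Sect.\ \ref{sec:mackey}, the loop construction is carried out, which gives Theorem \ref{B}.
\item In Sect.\ \ref{sec:diff}, we deduce Theorem \ref{A}, and apply the same argument to curves with parameters.
\item In Sect.\ \ref{sec:metr}, we recover that semiregular Fr\'echet Lie groups are regular.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
We largely keep the terminology of \cite{MDM}.

\subsection{Conventions}
Throughout, $G$ is a Lie group modeled over a Hausdorff locally convex space, which need not be complete. We write $\SEM$ for the set of continuous seminorms on $\mg$, and $\overline\mg$ for the completion of $\mg$. Left and right translations are denoted by $\LT_g$ and $\RT_g$. We fix a chart $\Xi\colon\U\to\Xi(\U)\subseteq\mg$ around $e$ with $\Xi(e)=0$ and $\dd_e\Xi=\mathrm{id}_\mg$. Moreover, $K=[r,r']$ is an interval with $r<r'$, and $k\in\NN\sqcup\{\lip,\infty\}$, where $0\in\NN$.

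The space $C^k(K,\mg)$ carries the topology of the seminorms $\pp^m_\infty$ with $\pp\in\SEM$ and $m\preceq k$.\footnote{Derivatives at end points are one-sided. In \cite{MDM}, $C^k$-curves are required to extend to an open interval. The proofs cover that convention as well, because the curve $\chi$ to which we apply semiregularity in Sect.\ \ref{sec:mackey} is of class $C^k$ on all of $\RR$.}
Here, $m\preceq k$ stands for $m=\lip$ if $k=\lip$, and for $\NN\ni m\leq k$ otherwise; and
\[
\pp_\infty(\psi):=\sup_{t\in K}\pp(\psi(t)),\qquad
\pp^m_\infty(\psi):=\max_{j\leq m}\pp_\infty(\psi^{(j)}),\qquad
\pp^\lip_\infty(\psi):=\max(\pp_\infty(\psi),\Lip(\pp,\psi)),
\]
with $\Lip(\pp,\psi)$ the least Lipschitz constant of $\psi$ with respect to $\pp$. The space $C^\lip(K,\mg)$ consists of the curves for which all these constants are finite. We put $|\lip|:=1$, and $|k|:=k$ otherwise.

A sequence $\phi_n\in C^k(K,\mg)$ is \emph{Mackey convergent} to $\phi\in C^k(K,\mg)$ if there is a null sequence $\lambda_n\geq0$ such that $\pp_\infty^m(\phi_n-\phi)=O(\lambda_n)$ as $n\to\infty$, for all $\pp\in\SEM$ and $m\preceq k$. For $G$-valued curves, $\mu_n\to\mu$ \emph{uniformly} means that the image of $\mu^{-1}\mu_n$ is eventually contained in each given neighbourhood of $e$.

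A $G$-valued map defined near $0\in\RR$ is \emph{differentiable at $0$} if its representative $\gamma$ in some chart is defined near $0$, and $\Delta_h:=(\gamma(h)-\gamma(0))/h$ converges in the modeling space as $h\to0$. The choice of chart is irrelevant, because for a coordinate change $\tau$ we have
\[
\textstyle\frac1h\big(\tau(\gamma(h))-\tau(\gamma(0))\big)=\int_0^1\dd\tau(\gamma(0)+sh\Delta_h,\Delta_h)\,\dd s\;\longrightarrow\;\dd\tau(\gamma(0),\dot\gamma(0)).
\]
A map $f\colon C^k(K,\mg)\to G$ is \emph{differentiable} if $\dd_\phi f(\psi):=\frac{\dd}{\dd h}\big|_{h=0}f(\phi+h\psi)$ exists for all $\phi,\psi$.

\subsection{The Evolution Map}
The right logarithmic derivative of a $C^1$-curve $\mu$ in $G$ is $\Der(\mu):=\dd_\mu\RT_{\mu^{-1}}(\dot\mu)$. The chain rule and the product rule give
\begin{equation}\label{rules}
\Der(\mu\circ\varrho)=\dot\varrho\cdot(\Der(\mu)\circ\varrho)
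\qquad\text{and}\qquad
\Der(\mu^{-1}\nu)=\Ad_{\mu^{-1}}(\Der(\nu)-\Der(\mu)).
\end{equation}
In particular, $\mu^{-1}\nu$ is constant on each interval on which $\Der(\mu)=\Der(\nu)$ holds.

We call $\phi\in C^0(K,\mg)$ \emph{integrable} if $\phi=\Der(\mu)$ for some $\mu\in C^1(K,G)$ with $\mu(r)=e$. This $\mu$ is unique, and we write $\EV(\phi):=\mu$ and $\evol(\phi):=\mu(r')$. If $\phi$ is of class $C^k$, then $\mu$ is (at least) of class $C^{|k|}$, by induction from $\dot\mu=\dd_e\RT_\mu(\phi)$. The group $G$ is
\begin{itemize}
\item \emph{$C^k$-semiregular} if each $\phi\in C^k(K,\mg)$ is integrable,
\item \emph{Mackey $k$-continuous} if $\EV(\phi_n)\to\EV(\phi)$ uniformly, whenever $\phi_n,\phi\in C^k(K,\mg)$ are integrable and $\phi_n$ is Mackey convergent to $\phi$.
\end{itemize}
By \eqref{rules} with $\varrho$ affine, neither condition depends on $K$.

Once an integrable $\phi$ is fixed, we always write $\mu:=\EV(\phi)$. If $\phi+h\psi$ is integrable as well ($h\in\RR$), then \eqref{rules} shows that
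\begin{equation}\label{nu}
\nu_{h,\psi}:=\mu^{-1}\cdot\EV(\phi+h\psi)
\qquad\text{satisfies}\qquad
\nu_{h,\psi}(r)=e,\quad\Der(\nu_{h,\psi})=h\cdot\Ad_{\mu^{-1}}(\psi).
\end{equation}

\subsection{The Riemann Integral}
Each continuous curve $K\to\mg$ has a Riemann integral in $\overline\mg$, and $\mg$ is called \emph{integral complete} if these integrals all lie in $\mg$. By Theorem 2.14 in \cite{KM}, the following conditions are equivalent:
\begin{itemize}
\item[(M1)] $\mg$ is Mackey complete, i.e., each Mackey--Cauchy sequence converges.
\item[(M2)] The integral of each Lipschitz curve over a compact interval lies in $\mg$.
\item[(M3)] Each smooth curve $\RR\to\mg$ has an antiderivative $\RR\to\mg$.
\end{itemize}

\subsection{Standard Facts and Estimates}
We will use the tube lemma in the following form.
\begin{itemize}
\item[(T)] If $Z$ is a topological space and $f\colon Z\times K\to\mg$ is continuous, then $z\mapsto f(z,\cdot)$ is a continuous map $Z\to C^0(K,\mg)$.
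\end{itemize}
The next lemma is a common form of Lemmas 5--7 in \cite{MDM} that also allows for a reparametrization.

\begin{lemma}\label{lem:op}
Let $J$ be a compact interval, and $\varrho\colon J\to K$ smooth. Let $A\colon J\times\mg\to\mg$ be linear in the second argument, with continuous partial derivatives $\partial_1^jA$ for all $\NN\ni j\leq|k|$. Then
\[
T\colon C^k(K,\mg)\to C^k(J,\mg),\qquad (T\psi)(t):=A(t,\psi(\varrho(t)))
\]
is a well-defined continuous linear map.
\end{lemma}
\begin{proof}
Let $\pp\in\SEM$. The seminorm $\qq(X):=\pp_\infty(A(\cdot,X))$ is continuous by (T), and we have $\pp_\infty(T\psi)\leq\qq_\infty(\psi)$. This settles $k=0$. The cases $k\in\NN$, and hence $k=\infty$, follow by induction from
\[
(T\psi)'=(\partial_1A)(\cdot,\psi\circ\varrho)+(\dot\varrho A)(\cdot,\dot\psi\circ\varrho),
\]
since $\partial_1A$ and $\dot\varrho A$ satisfy the hypotheses for $k-1$. For $k=\lip$, the seminorm $\qq'(X):=\pp_\infty(\partial_1A(\cdot,X))$ is continuous as well. Varying the two arguments of $A$ one after the other, we get
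\[
\Lip(\pp,T\psi)\leq\qq'_\infty(\psi)+\max|\dot\varrho|\cdot\Lip(\qq,\psi).\qedhere
\]
\end{proof}

\section{Mackey Continuity}\label{sec:mackey}
We prove Theorem \ref{B} in the following form.

\begin{theorem}\label{thm:cont}
Let $G$ be $C^k$-semiregular, $\phi\in C^k(K,\mg)$, and $B\subseteq C^k(K,\mg)$ bounded. For each neighbourhood $U$ of $e$, there is some $\varepsilon>0$ with
\[
\nu_{h,\psi}(K)\subseteq U\qquad\forall\:|h|\leq\varepsilon,\ \psi\in B.
\]
In particular, $G$ is Mackey $k$-continuous.
\end{theorem}
\begin{proof}
Assume that no $\varepsilon$ works for $U$. For each $n\geq1$, choose $|h_n|\leq2^{-n^2}$ and $\psi_n\in B$ such that $\nu_n:=\nu_{h_n,\psi_n}$ leaves $U$. Fix a smooth surjection $\varrho\colon[1,2]\to K$ that equals $r$ near \emph{both} end points. Then $\nu_n\circ\varrho$ is a loop that equals $e$ near both end points and has the same image as $\nu_n$. Hence,
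\[
\nu(t):=\nu_n(\varrho(2^nt))\qquad\text{for}\quad t\in I_n:=[2^{-n},2^{1-n}],\quad n\geq1
\]
defines a $C^1$-curve $\nu\colon(0,1]\to G$. On each $I_n$, it both passes through $e$ and leaves $U$. Thus, \emph{$\nu$ has no limit at $0$.}

By \eqref{rules} and \eqref{nu}, the logarithmic derivative of $\nu$ on $I_n$ is
\[
\chi_n(t):=2^nh_n\cdot(T\psi_n)(2^nt),\qquad\text{where}\quad T\psi:=\dot\varrho\cdot\big(\Ad_{\mu^{-1}}(\psi)\circ\varrho\big).
\]
The set $T(B)$ is bounded in $C^k([1,2],\mg)$, by Lemma \ref{lem:op} with $A(t,X)=\dot\varrho(t)\,\Ad_{\mu(\varrho(t))^{-1}}(X)$. Extended by zero, the $\chi_n$ are $C^k$-curves on $\RR$ with pairwise disjoint supports, and
\[
\pp^m_\infty(\chi_n)\leq2^{(|m|+1)n-n^2}\cdot\sup_{\psi\in B}\pp^m_\infty(T\psi)\qquad\forall\:\pp\in\SEM,\ m\preceq k.
\]
The right side is summable in $n$, so that $\chi:=\sum_n\chi_n$ is of class $C^k$. Indeed, for $k=\lip$ the Lipschitz constants have a finite sum, and otherwise the series converges uniformly together with its termwise derivatives of each order $m\preceq k$. No completeness is needed here, as each of these series has at most one nonzero term at any given point.

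By semiregularity, $\eta:=\EV(\chi|_{[0,1]})$ exists. On $(0,1]$ we have $\Der(\nu)=\chi=\Der(\eta)$, hence $\nu=\eta\cdot g$ for some $g\in G$. So $\nu$ does have a limit at $0$, which is a contradiction.

For the last statement, let $\phi_n$ be Mackey convergent to $\phi$, with null sequence $\lambda_n$, and put $h_n:=\lambda_n+2^{-n}$. The curves $\psi_n:=(\phi_n-\phi)/h_n$ form a bounded set, so that $\mu^{-1}\cdot\EV(\phi_n)=\nu_{h_n,\psi_n}$ tends to $e$ uniformly.
\end{proof}

\section{Differentiation}\label{sec:diff}
Consider the map
\[
\upsilon\colon\U\times\mg\to\mg,\qquad(g,X)\mapsto\dd_g\Xi(\dd_e\RT_g(X)).
\]
It is continuous, linear in $X$, and satisfies $\upsilon(e,X)=X$. For each $C^1$-curve $\nu$ in $\U$, we have $(\Xi\circ\nu)'=\upsilon(\nu,\Der(\nu))$. Thus, if $h\neq0$ and $\nu_{h,\psi}(K)\subseteq\U$, then \eqref{nu} yields
\begin{equation}\label{int}
\frac1h\,\Xi(\nu_{h,\psi}(t))=\int_r^t\upsilon\big(\nu_{h,\psi}(s),\Ad_{\mu(s)^{-1}}(\psi(s))\big)\,\dd s\qquad\forall\:t\in K.
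\end{equation}
All derivatives in this section are obtained by letting $h\to0$ in this identity.

\subsection{The Differential of the Evolution Map}\label{sec:differential}
We begin with the statement corresponding to Proposition B in \cite{MDM}. It does not require semiregularity.

\begin{proposition}\label{prop:diff}
Let $\phi,\psi\in C^0(K,\mg)$ be such that $\phi+h\psi$ is integrable for small $|h|$, and such that $\nu_{h,\psi}\to e$ uniformly as $h\to0$. Then, uniformly in $t\in K$,
\begin{equation}\label{lim}
\lim_{h\to0}\frac1h\,\Xi(\nu_{h,\psi}(t))=\int_r^t\Ad_{\mu(s)^{-1}}(\psi(s))\,\dd s=:Y(t)\in\overline\mg.
\end{equation}
The map $h\mapsto\evol(\phi+h\psi)$ is differentiable at $0$ if and only if $Y(r')\in\mg$, and its derivative is then $\dd_e\LT_{\mu(r')}(Y(r'))$.
\end{proposition}
\begin{proof}
Put $\chi:=\Ad_{\mu^{-1}}(\psi)$. By (T), we have $\upsilon(g,\chi(s))\to\chi(s)$ uniformly in $s$, as $g\to e$. The integrand in \eqref{int} therefore tends to $\chi$ uniformly, which proves \eqref{lim}. For $t=r'$, the left side of \eqref{int} is the difference quotient of $h\mapsto\evol(\phi+h\psi)$ in the chart $\Xi\circ\LT_{\mu(r')^{-1}}$. This gives the remaining assertions.
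\end{proof}

\noindent
We can now prove Theorem \ref{A}, including the additional statements of Theorem 2 in \cite{MDM}.

\begin{theorem}\label{thm:diff}
Let $G$ be $C^k$-semiregular. Then $\evol_k$ is differentiable if and only if $\mg$ is integral complete (for $k=0$), respectively Mackey complete (for $k\neq0$). If so, then $\evol\colon C^k(K,\mg)\to G$ is differentiable for each $K=[r,r']$, with
\begin{equation}\label{formula}
\textstyle\dd_\phi\evol(\psi)=\dd_e\LT_{\evol(\phi)}\big(\int_r^{r'}\Ad_{\EV(\phi)(s)^{-1}}(\psi(s))\,\dd s\big),
\end{equation}
and the following holds:
\begin{itemize}
\item[a)] Each $\dd_\phi\evol$ is linear, and continuous for the $C^0$-topology.
\item[b)] If a sequence $\phi_n$ is Mackey convergent to $\phi$ in $C^k(K,\mg)$, and a net $\psi_\alpha\in C^k(K,\mg)$ converges uniformly to $\psi\in C^k(K,\mg)$, then $\lim_{(n,\alpha)}\dd_{\phi_n}\evol(\psi_\alpha)=\dd_\phi\evol(\psi)$ in $TG$.
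\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{thm:cont} with $B=\{\psi\}$ shows that Proposition \ref{prop:diff} applies to all $\phi,\psi\in C^k(K,\mg)$.

Let $\evol_k$ be differentiable. Taking $\phi=0$, we get $\int_0^1\psi(s)\,\dd s\in\mg$ for each $\psi\in C^k([0,1],\mg)$. For $k=0$, this is integral completeness. For $k\neq0$, it gives (M3), since a smooth curve $c\colon\RR\to\mg$ has the antiderivative $t\mapsto t\int_0^1c(ts)\,\dd s$.

Conversely, let $\mg$ satisfy the completeness condition. By Lemma \ref{lem:op} with $\varrho=\mathrm{id}_K$, the curve $\Ad_{\mu^{-1}}(\psi)$ is of class $C^k$, hence Lipschitz if $k\neq0$. Its integral thus lies in $\mg$, by integral completeness or by (M2). Proposition \ref{prop:diff} now gives differentiability and \eqref{formula}.

To prove b), note that $\mu_n:=\EV(\phi_n)\to\mu$ uniformly, by Theorem \ref{thm:cont}. Apply (T) at $(e,0)\in G\times\mg$ to the map
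\[
((g,X),s)\mapsto\Ad_{(\mu(s)g)^{-1}}(\psi(s)+X),
\]
and insert $g=\mu(s)^{-1}\mu_n(s)$ and $X=\psi_\alpha(s)-\psi(s)$. This shows that $\Ad_{\mu_n^{-1}}(\psi_\alpha)\to\Ad_{\mu^{-1}}(\psi)$ uniformly, so that the integrals in \eqref{formula} converge. As $(g,X)\mapsto\dd_e\LT_g(X)$ is continuous, b) follows. In a), linearity is clear from \eqref{formula}, and continuity is the case $\phi_n=\phi$ of b).
\end{proof}

\noindent
This completes the proofs of Theorems \ref{A} and \ref{B}. It remains to record how two further results of \cite{MDM} follow.

\subsection{Integrals with Parameters}
Identity \eqref{int} also yields Theorem E of \cite{MDM}. In this subsection, we additionally admit $k=\mathrm c$, where $C^{\mathrm c}(K,\mg)$ is the space of constant curves with the seminorms $\pp^0_\infty$.

\begin{proposition}\label{prop:par}
Let $G$ be Mackey $k$-continuous, and let $\phi_h\in C^k(K,\mg)$ be integrable for small $|h|$. Put $\phi:=\phi_0$ and $\psi_h:=(\phi_h-\phi)/h$. Assume that, as $h\to0$, the curves $\psi_h$ converge pointwise to some $\psi\in C^0(K,\mg)$, and that $\pp^m_\infty(\psi_h)=O(1)$ for all $\pp\in\SEM$ and $m\preceq k$. Then the conclusions of Proposition \ref{prop:diff} hold with $\phi_h$ in place of $\phi+h\psi$, and $\nu_{h,\psi_h}$ in place of $\nu_{h,\psi}$.
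\end{proposition}
\begin{proof}
It suffices to prove \eqref{lim} along an arbitrary sequence $0\neq h_n\to0$. Since $\phi_{h_n}$ is Mackey convergent to $\phi$, the curves $\nu_n:=\mu^{-1}\cdot\EV(\phi_{h_n})$ tend to $e$ uniformly. The curves $\chi_n:=\Ad_{\mu^{-1}}(\psi_{h_n})$ are bounded in $C^0(K,\mg)$ by Lemma \ref{lem:op}, and tend to $\chi:=\Ad_{\mu^{-1}}(\psi)$ pointwise.

Let $\pp\in\SEM$. As $\upsilon$ is continuous at $(e,0)$ and linear in $X$, there is some $\qq\in\SEM$ with $\pp(\upsilon(g,X))\leq\qq(X)$ for all $X$ and all $g$ near $e$. The real functions $\pp(\upsilon(\nu_n,\chi_n)-\chi)$ are thus uniformly bounded for large $n$, and they tend to $0$ pointwise. Their integrals tend to $0$ by dominated convergence, and the claim follows from \eqref{int}.
\end{proof}

\section{Extension: The Metrizable Category}\label{sec:metr}
A $C^k$-semiregular group is called \emph{$C^k$-regular} if $\evol_k$ is smooth. Theorem E in \cite{HGS} states that, for $k\in\NN\sqcup\{\infty\}$, this is the case whenever $\evol_k$ is of class $C^1$.\footnote{It is formulated there for the left evolution map, which is $\phi\mapsto\evol_k(-\phi)^{-1}$.} With its help, we obtain Corollary D of \cite{MDM}.

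\begin{corollary}[Hanusch]
If $\mg$ is a Fr\'echet space and $G$ is $C^k$-semiregular for some $k\in\NN\sqcup\{\infty\}$, then $G$ is $C^k$-regular.
\end{corollary}
\begin{proof}
The topology of $C^k([0,1],\mg)$ is defined by an increasing sequence of seminorms $\qq_j$. In such a space, each convergent sequence $\phi_n\to\phi$ is Mackey convergent: the numbers
\[
\textstyle\lambda_n:=\sum_j2^{-j}\min(1,\qq_j(\phi_n-\phi))
\]
tend to $0$, and for each $j$ we have $\qq_j(\phi_n-\phi)\leq2^j\lambda_n$ for large $n$. As $\mg$ is complete, Theorems \ref{thm:cont} and \ref{thm:diff} show that $\evol_k$ is differentiable, and that both $\evol_k$ and $(\phi,\psi)\mapsto\dd_\phi\evol_k(\psi)$ are sequentially continuous. Their domains are metrizable, so that $\evol_k$ is of class $C^1$, hence smooth.
\end{proof}

\end{document}
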